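\documentclass[pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\eM}{$\epsilon$-machine}
\newcommand{\eMs}{$\epsilon$-machines}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hmu}{h_\mu}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal Synchronization Rates for Countable-State Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the exponential synchronization theorem for finite \eMs\ to hidden
Markov machines with countably many states, unifilar or not. The governing
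quantity is the probability that the hidden chain misses a fixed state for $L$
steps. Whether this decays exponentially, as a stretched exponential, or as a
power, an observer's belief after $L$ symbols approaches the belief induced by
the infinite past at the same rate, up to a linear rescaling of $L$. The
entropy-rate approximations converge at this rate too. No positivity,
mergeability, or aperiodicity is assumed, and each rate is attained by an \eM\
on three symbols. As an application, the entropy-rate approximations converge
exponentially for every finite-valued function of a geometrically ergodic
Markov chain on a general state space.
\end{abstract}

\maketitle

\section{Introduction}

Travers and Crutchfield \cite{Exact,Asym} showed that an observer synchronizes
to any finite-state \eM\ exponentially fast, and that its predictions become
optimal exponentially fast as a result. They proposed two extensions: to
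countably many states and to nonunifilar machines. Here we carry out both at
once. With infinitely many states synchronization need not be exponential, so
the question becomes what sets its speed. The answer is the recurrence of the
hidden chain. Let $G(L)$ be the stationary probability of missing a fixed state
for $L$ steps, and let $\rho$ be any rate in a class that includes exponentials,
stretched exponentials, and powers. If $G(L)=O(\rho(L))$, then for some $c>0$
\begin{align*}
\Delta(L)=O(\rho(cL)) \qquad\text{and}\qquad \hmu(L)-\hmu=O(\rho(cL))~.
\end{align*}
Here $\Delta(L)$ is the mean distance between the observer's belief after $L$
symbols and its belief given the whole past, and the second bound is for finite
alphabets. Neither bound can be improved, except in the constants.

The closest earlier rate results concern finite state sets. For \eMs, Berlinkov
\cite{Berl} studied the computation of the decay constants, and Wieczy\'nski
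\cite{Wiec} gave exponential bounds that are uniform over classes of machines.
For nonunifilar machines, exponential convergence of $\hmu(L)$ was proved by
Birch \cite{Birch} under positivity and by Travers \cite{Trav14} under
path-mergeability. Lember and Sova \cite{Lember} proved exponential forgetting
for smoothing distributions under a positivity condition on blocks. On infinite
state spaces, van Handel \cite{vH} proved filter stability, without a rate, for
ergodic signals with nondegenerate observations. We place no condition on how
the machine emits symbols. Our constants, however, are not explicit.

The paper proceeds as follows. Section \ref{sec:Defns} fixes definitions, and
Sec.~\ref{sec:Picture} describes the argument informally. Section
\ref{sec:Sep} introduces the largest number $r$ of hidden paths that can share
an output without meeting. Section \ref{sec:Coll} shows that $r+1$ paths collide
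asymptotically. Section \ref{sec:Main} makes this quantitative and proves the
main result, the Countable Machine Synchronization Theorem. Section
\ref{sec:Cons} derives its consequences for state uncertainty, prediction, and
general state spaces. Section \ref{sec:Opt} shows that the rates are optimal,
and Sec.~\ref{sec:Concl} concludes.

\section{Background}
\label{sec:Defns}

We follow the terminology of Ref.~\cite{Asym}, but allow infinitely many states
and work with two-sided sequences.

\subsection{Machines}

\begin{Def}
A \emph{machine} consists of a countable (possibly finite) state set $\St$, a
countable alphabet $\A$, and nonnegative matrices $T^{(x)}$, $x\in\A$, indexed
by $\St$. We require that $T=\sum_x T^{(x)}$ be stochastic, irreducible, and
positive recurrent. Its stationary distribution is denoted $\pi$.
\end{Def}

The entry $T^{(x)}_{ij}$ is the probability of moving from $i$ to $j$ while
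emitting $x$. A machine defines a stationary ergodic process
$(S_t,X_t)_{t\in\mathbb Z}$, where $X_t$ is emitted on the step from $S_t$ to
$S_{t+1}$. We write:
\begin{enumerate}
\item $X$ and $S$ for the whole output and state sequences;
\item $X_{u:v}=X_u\ldots X_{v-1}$, with $X_{:v}$ and $X_{u:}$ the one-sided
  infinite versions;
\item $S_{[u,v]}=(S_u,\ldots,S_v)$; and
\item $T^{(w)}=T^{(w_0)}\cdots T^{(w_{n-1})}$ and
  $\Pr(w|i)=\sum_jT^{(w)}_{ij}$, for a word $w=w_0\ldots w_{n-1}$.
\end{enumerate}

A \emph{path over} $w$ is a sequence of states $(s_0,\ldots,s_n)$ with positive
\emph{weight} $\prod_t T^{(w_t)}_{s_ts_{t+1}}$. Two paths \emph{meet} if they
occupy the same state at the same time. A collection of paths is
\emph{disjoint} if no two of them meet. The \emph{bridge} from $i$ to $j$ over
$w$ is the random path with these endpoints whose law is its weight divided by
$T^{(w)}_{ij}$. Since weights are products, a bridge conditioned on its states
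at some intermediate times splits into independent bridges between those times.

\begin{Def}
A machine is an \emph{\eM} if (i) it is \emph{unifilar}, meaning that each row
of each $T^{(x)}$ has at most one nonzero entry, and (ii) for all $i\ne j$ some
word $w$ has $\Pr(w|i)\ne\Pr(w|j)$.
\end{Def}

\paragraph*{Example: Concatenation machines.}
Take any distribution on nonempty words with finite mean length. Let the states
be the empty word $a$ and the proper suffixes of the possible words. From $a$,
draw a word $xv$, emit $x$, and move to $v$. From a nonempty state $xv$, emit
$x$ and move to $v$. The output is the stationary concatenation of independent
words with the word boundaries hidden. This machine is usually not unifilar.

\subsection{Recurrence}

Fix a state $a$, and let $\tau$ be the return time to $a$ of the chain started
at $a$.

\begin{Def}
The \emph{recurrence tail} is
\begin{align}
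G(L)\equiv\Pr(S_t\ne a\text{ for }0\le t<L)=\pi_a\,\Ex(\tau-L)^+ ~.
\label{eq:G}
\end{align}
The machine is \emph{geometrically recurrent} if $G(L)$ decays exponentially.
\end{Def}

The identity in Eq.~(\ref{eq:G}) holds because the stationary chain first
visits $a$ at time $n\ge0$ with probability $\pi_a\Pr(\tau>n)$. Every finite
machine is geometrically recurrent.

\begin{Def}
A \emph{rate} is a nonincreasing function $\rho:[0,\infty)\to(0,1]$ that tends
to $0$ and satisfies $\rho(s+t)\ge\rho(s)\rho(t)$. A machine \emph{recurs at
rate} $\rho$ if, for some state $a$ and constant $K_0$, we have
$G(L)\le K_0\rho(L)$ for all integers $L\ge0$.
\end{Def}

\paragraph*{Examples.}
If $g\ge0$ is concave and increases to infinity, then $e^{-g}$ is a rate. This
covers $e^{-bt}$, $e^{-bt^\theta}$ with $0<\theta<1$, $(1+t)^{-\gamma}$, and
$(\ln(e+t))^{-\gamma}$.

\medskip
For any rate, $g=-\ln\rho$ is nondecreasing and subadditive. Hence:
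\begin{enumerate}
\item[(R1)] $\rho(s)\ge\rho(1)^{s+1}$. So for any $\alpha<1$ we have
  $\alpha^L=O(\rho(cL))$ once $c$ is small enough.
\item[(R2)] $\rho(s)\ge\rho(1)\rho(\lfloor s\rfloor)$.
\item[(R3)] $g(y)\le\lceil y/s\rceil g(s)\le 2(y/s)\,g(s)$ for $0<s\le y$.
\end{enumerate}

\subsection{Synchronization}

An observer knows the machine and sees only its output. Its \emph{belief
distributions} after $L$ symbols and after the whole past are
\begin{align*}
\Phi_L\equiv\Pr(S_0=\cdot\,|X_{-L:0})~,\qquad
\Phi_\infty\equiv\Pr(S_0=\cdot\,|X_{:0})~.
\end{align*}
We also use their two-sided counterparts
\begin{align*}
\Psi_L\equiv\Pr(S_0=\cdot\,|X_{-L:L})~,\qquad
\Psi_\infty\equiv\Pr(S_0=\cdot\,|X)~.
\end{align*}
Below, $\|\cdot\|$ is the total variation norm, half of the $\ell^1$ norm.

\begin{Def}
The \emph{synchronization error} and the \emph{smoothing error} are,
respectively,
\begin{align*}
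\Delta(L)\equiv\Ex\|\Phi_L-\Phi_\infty\|~,\qquad
\Lambda(L)\equiv\Ex\|\Psi_L-\Psi_\infty\|~.
\end{align*}
\end{Def}

Both tend to $0$ by martingale convergence. The problem is to find how fast.
The state of a nonunifilar machine is in general never known, and $\Phi_\infty$
is the most that an observer can learn. For an \eM, $\Phi_\infty$ is the point
mass at $S_0$ (Prop.~\ref{prop:Point}). We then also track the quantities of
Ref.~\cite{Asym}.

\begin{Def}
The \emph{average guessing error} and \emph{average state uncertainty} are
\begin{align*}
\Q(L)\equiv1-\Ex\max_i\Phi_L(i)~,\qquad \U(L)\equiv H[S_0|X_{-L:0}]~.
\end{align*}
\end{Def}

\subsection{Prediction}

Entropies are measured in bits. For a finite alphabet, the \emph{entropy rate}
and its \emph{length-$L$ approximation} are
\begin{align*}
\hmu\equiv H[X_0|X_{:0}]~,\qquad \hmu(L)\equiv H[X_{L-1}|X_{0:L-1}]~.
\end{align*}
The approximations decrease to $\hmu$ \cite{Cover}.

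\section{An Intuitive Picture}
\label{sec:Picture}

This section is informal, and the proofs do not depend on it.

The usual way to show that an observer forgets the distant past is to take two
hidden paths compatible with the output and wait until they meet. This can fail
even with four states. In Kaijser's example \cite{Kaijser}, a walker on
$\mathbb Z/4\mathbb Z$ stays put or steps forward with equal probabilities, and
emits the parity of its position. Two hidden paths are compatible with each
output. They always differ by $2$, so they never meet, and an observer with the
wrong prior never recovers. Yet $\Delta(L)=0$ for $L\ge1$, because in the
stationary process the two paths are equally likely whatever has been seen.

This suggests following a whole family of paths. Let $r$ be the largest number
of paths that can share a typical output without meeting. Ergodicity forces
each member of such a family to have the stationary law. So $\Psi_\infty$ is the
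expected empirical distribution of the family at time $0$.

Now take two outputs that agree on a long window, each with its own family of
$r$ paths. There is no room for $r+1$ disjoint paths, so each member of one
family should soon meet a member of the other. These meetings match the two
families one to one, and matched paths can trade their middle segments. The two
outputs therefore give nearly the same distribution at time $0$.

It remains to estimate how long $r+1$ paths can avoid each other. We will see
that avoidance becomes exponentially unlikely as long as the paths spend half
of their time together in a fixed finite set. The only other way to avoid a
collision is for one path to spend a long time outside that set. This is where
the recurrence tail enters.

\section{The Separation Number}
\label{sec:Sep}

Given the output $X$, draw state sequences $S^1,\ldots,S^k$ independently from
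the conditional law of $S$. We call these \emph{replicas}. The process
$(X,S^1,\ldots,S^k)$ is stationary, and each $(X,S^l)$ has the law of $(X,S)$.
Let $D_k$ be the event that the $k$ replicas are disjoint on all of
$\mathbb Z$.

Each replica visits $a$ with limiting frequency $\pi_a$. So $\Pr(D_k)=0$
whenever $k\pi_a>1$, and the following number is finite.

\begin{Def}
The \emph{separation number} is $r\equiv\max\{k:\Pr(D_k)>0\}$. A
\emph{separated family} is a tuple $(X,S^1,\ldots,S^r)$ with the law of the
output and $r$ replicas, conditioned on $D_r$.
\end{Def}

\begin{Rem}
These notions are modeled on the symbolic dynamics of finite graphs. Petersen,
Quas, and Shin \cite{PQS} used conditionally independent lifts and exchanged
path segments at meeting times. The separation number is an analogue of the
class degree of Allahbakhshi and Quas \cite{AQ}, and a separated family is an
analogue of Yoo's class degree joining \cite{Yoo}. We prove directly all that
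we need.
\end{Rem}

\begin{Lem}
\label{lem:Family}
A separated family has the following properties.
\begin{enumerate}
\item Each $(X,S^l)$ has the law of $(X,S)$.
\item Let $u<v$. Given $X$ and the states of all members at times $u$ and $v$,
  the segments $S^l_{[u,v]}$ are independent bridges over $X_{u:v}$.
\item Almost surely, for all $u<v$ and $l\ne m$, there is no path over
  $X_{u:v}$ from $S^l_u$ to $S^m_v$.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{Proof of Claim 1}: For unconditioned replicas, the event $D_r$ is shift
invariant. So $\Pr(D_r|X,S^l)$ is a shift-invariant function of the ergodic
process $(X,S^l)$, and is therefore constant. Conditioning on $D_r$ thus leaves
the law of $(X,S^l)$ unchanged.

\emph{Proof of Claim 2}: Let $D'$ be the event that the replicas are disjoint
at all sufficiently negative times. On $D'\setminus D_r$ there is a first time
at which two replicas meet. By stationarity, the probability that this time
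equals $t$ is the same for every $t\in\mathbb Z$, so it is $0$. Hence $D'=D_r$
almost surely. In particular, for every $u$, the event $D_r$ is determined up to
a null set by the replicas at times $t\le u$.

By the Markov property, given $X$ and all states at times $t\le u$ and $t\ge v$,
the segments of unconditioned replicas are independent bridges. Since $D_r$ is
determined by these data, the same is true after conditioning on $D_r$. The
bridge laws depend only on $X_{u:v}$ and the endpoints, so the other data may be
dropped.

\emph{Proof of Claim 3}: Fix $u<v$ and put
$\beta(j)=\Pr(S_v=j|X_{v:})/\pi_j$. This is the density of the law of $X_{v:}$
given $S_v=j$ with respect to its stationary law. The Markov property and
Bayes' rule give
\begin{align}
\Pr\big(S_v=j\,\big|\,X,(S_t)_{t\le u}\big)\ \propto\
T^{(X_{u:v})}_{S_u\,j}\,\beta(j)~,
\label{eq:Forward}
\end{align}
with a normalizing constant that is almost surely positive and finite.

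Condition the separated family on $X$ and on all its states at times $t\le u$.
As in Claim 2, the conditioning on $D_r$ has no further effect. So
$S^1_v,\ldots,S^r_v$ are independent, with laws given by
Eq.~(\ref{eq:Forward}). They are almost surely distinct, so these laws have
disjoint supports. The state $S^m_v$ lies in the $m$th support. Therefore
$\beta(S^m_v)>0$, and $S^m_v$ is outside the $l$th support. It follows that the
$(S^l_u,S^m_v)$ entry of $T^{(X_{u:v})}$ is zero.
\end{proof}

\section{Asymptotic Collision}
\label{sec:Coll}

From now on $k\equiv r+1$. By definition, $k$ replicas meet almost surely. We
now put this fact in a form that can be multiplied over consecutive blocks.

For $I=(i_1,\ldots,i_k)$ and $J=(j_1,\ldots,j_k)$ in $\St^k$, we use the
following notation:
\begin{itemize}
\item $N_w(I,J)$ is the sum, over disjoint $k$-tuples of paths over $w$ with the
  $l$th path running from $i_l$ to $j_l$, of the product of their weights.
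\item $F_n(I,J)\equiv\sum_{w\in\A^n}N_w(I,J)^{1/k}$.
\end{itemize}
The exponent $1/k$ gives each summand the homogeneity of a single word
probability. Square-root sums of this kind are used for pairs of states in
Ref.~\cite{Wiec} and for quantum trajectories in Ref.~\cite{BFPP}.

\begin{Prop}
\label{prop:F}
For any machine and any $I,J\in\St^k$, $\lim_{n\to\infty}F_n(I,J)=0$.
\end{Prop}

\begin{proof}
For a word $w\in\A^n$ of positive probability, let $q(w)$ be the probability
that $k$ independent draws from the law of $S_{[0,n]}$ given $X_{0:n}=w$ are
disjoint. Then
\begin{align*}
q(w)\ \ge\ \frac{\pi_{i_1}\cdots\pi_{i_k}\,N_w(I,J)}{\Pr(w)^k}~.
\end{align*}
Words of probability zero have $N_w=0$. Taking $k$th roots, summing, and using
Jensen's inequality, we obtain
\begin{align*}
F_n(I,J)\ \le\ \frac{\big(\Ex\,q(X_{0:n})\big)^{1/k}}{\min_l\pi_{i_l}}~.
\end{align*}
So it suffices to show that $\Ex\,q(X_{0:n})\to0$.

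By stationarity we may replace $X_{0:n}$ by the centered window
$W_n=X_{-\lfloor n/2\rfloor:\lceil n/2\rceil}$. Fix $m$ and let $n\ge2m$. Paths
that are disjoint on the window are disjoint on $[-m,m]$. Hence
\begin{align*}
\Ex\,q(W_n)\le{}&\Pr(k\text{ replicas are disjoint on }[-m,m])\\
&+k\,\Ex\big\|\Pr(S_{[-m,m]}=\cdot\,|W_n)-\Pr(S_{[-m,m]}=\cdot\,|X)\big\|~.
\end{align*}
The last term tends to $0$ as $n\to\infty$, by martingale convergence and
Scheff\'e's lemma. The first term on the right tends to $\Pr(D_k)=0$ as
$m\to\infty$.
\end{proof}

\section{The Countable Machine Synchronization Theorem}
\label{sec:Main}

We now come to the main result. It says that an observer synchronizes at least
as fast as the hidden chain recurs.

\begin{The}[Countable Machine Synchronization Theorem]
\label{the:Main}
Let $M$ be any machine that recurs at rate $\rho$. There are constants $K,c>0$
such that, for all $L\ge1$:
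\begin{enumerate}
\item $\Lambda(L)\le K\rho(cL)$.
\item $\Delta(L)\le K\rho(cL)$.
\end{enumerate}
\end{The}

The proof has three parts. Lemma \ref{lem:Core} shows that $k$ paths which often
lie together in a finite set collide exponentially fast. Lemma \ref{lem:Occ}
bounds the probability that a path is often outside a suitable finite set.
Lemma \ref{lem:Match} turns collision estimates into a bound on $\Lambda(L)$.

The paths to be compared will come from two different outputs, and we will have
no control over the joint law of their endpoints. The next definition allows
for this.

\begin{Def}
A \emph{bundle of length} $L$ is a random word $W\in\A^L$, together with $k$
random paths $s^1,\ldots,s^k$ over $W$, such that:
\begin{enumerate}
\item[(B1)] each $(W,s^l)$ has the law of $(X_{0:L},S_{[0,L]})$; and
\item[(B2)] given $W$ and all the endpoints, the paths are independent bridges.
\end{enumerate}
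We write $b(L)$ for the supremum, over bundles of length $L$, of the
probability that the $k$ paths are disjoint.
\end{Def}

For a finite set $C\subseteq\St$, call $t\in\{0,\ldots,L-1\}$ a \emph{core time}
of a bundle if all $k$ paths are in $C$ at time $t$.

\begin{Lem}
\label{lem:Core}
For each finite $C\subseteq\St$ there is an integer $n$ such that every bundle
of length $L\ge1$ satisfies
\begin{align*}
\Pr(\text{the paths are disjoint and have at least }L/2\text{ core times})
\le 8n\,2^{-L/(2n)}~.
\end{align*}
\end{Lem}

\begin{proof}
By Prop.~\ref{prop:F} we can choose $n$ so that
\begin{align}
\sum_{I,J\in C^k}F_m(I,J)\le\tfrac18~,\quad\text{for all }m\ge n~.
\label{eq:Choice}
\end{align}
Put $p=\lceil L/(2n)\rceil-1$. If there are at least $L/2$ core times, then some
residue class modulo $n$ contains $p+1$ of them. The number of $(p+1)$-element
subsets of $\{0,\ldots,L-1\}$ lying in a single residue class is at most
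$n2^{\lceil L/n\rceil}\le n4^{p+1}$.

Fix such a subset $t_0<\cdots<t_p$. We claim that
\begin{align}
\Pr(\text{the paths are disjoint and }t_0,\ldots,t_p\text{ are core times})
\le8^{-p}~.
\label{eq:Pattern}
\end{align}
This is trivial for $p=0$, so let $p\ge1$. Fix tuples $I_0,\ldots,I_p\in C^k$
and words $v_1,\ldots,v_p$ with $|v_e|=t_e-t_{e-1}$. Let $E$ be the event that
the paths are at $I_e$ at each time $t_e$, and that $W$ reads $v_1\cdots v_p$
between times $t_0$ and $t_p$. Suppose $\Pr(E)>0$, and set
\begin{align*}
d_l=\prod_{e=1}^pT^{(v_e)}_{I_{e-1}(l)\,I_e(l)}~,\qquad l=1,\ldots,k~.
\end{align*}
By (B1), $\Pr(E)\le d_l$ for every $l$. Hence
$\Pr(E)\le(d_1\cdots d_k)^{1/k}$.

By (B2), given $E$, the $kp$ path segments between consecutive times $t_e$ are
independent bridges. So the conditional probability that the paths are disjoint
on $[t_0,t_p]$ is
\begin{align*}
z=\frac{\prod_{e=1}^pN_{v_e}(I_{e-1},I_e)}{d_1\cdots d_k}~.
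\end{align*}
Since $z\le1$, we have $z\le z^{1/k}$. Therefore
\begin{align*}
\Pr(E\text{ and the paths are disjoint})
\le(d_1\cdots d_k)^{1/k}z^{1/k}
=\prod_{e=1}^pN_{v_e}(I_{e-1},I_e)^{1/k}~.
\end{align*}
Summing over the words gives $\prod_eF_{t_e-t_{e-1}}(I_{e-1},I_e)$. Each gap
$t_e-t_{e-1}$ is at least $n$, so summing over the tuples and using
Eq.~(\ref{eq:Choice}) gives Eq.~(\ref{eq:Pattern}).

A union bound over the subsets now yields
$n4^{p+1}8^{-p}=4n2^{-p}\le8n2^{-L/(2n)}$.
\end{proof}

The next lemma is the only step in the proof of Thm.~\ref{the:Main} that uses
the recurrence rate. Its proof is a truncation argument of the Fuk--Nagaev type
\cite{Nagaev}.

\begin{Lem}
\label{lem:Occ}
Let $M$ recur at rate $\rho$, and let $0<\delta<1$. There are a finite set
$C\subseteq\St$ and a constant $K$ such that, for all $L\ge1$,
\begin{align*}
\Pr\big(\#\{0\le t<L:S_t\notin C\}>\delta L\big)\le K\rho(\delta L/64)~.
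\end{align*}
\end{Lem}

\begin{proof}
We first establish a moment bound. By Eq.~(\ref{eq:G}) and (R2), there is a
constant $K_1$ such that, for every integer $n\ge1$,
\begin{align*}
\Ex[\tau;\,\tau\ge n]\le2\,\Ex(\tau-n/2)^+
\le\frac{2G(\lfloor n/2\rfloor)}{\pi_a}\le K_1\rho(n/2)~.
\end{align*}
Given $u>0$, apply this to the least $n\ge1$ with $\rho(n/2)<u$. This gives
$\Ex[\tau;\,\rho(\tau/2)<u]\le K_1u$. Hence
\begin{align*}
\Ex\big[\tau\rho(\tau/2)^{-1/2}\big]
\le\Ex\tau+K_1\int_1^\infty z^{-2}\,dz<\infty~.
\end{align*}

Let $Z\le\tau$ be the number of time steps that an excursion from $a$ spends
outside $C$. As $C$ increases to $\St$, $Z$ decreases to $0$ almost surely. By
dominated convergence we can fix a finite $C$ with
\begin{align}
\Ex\big[Z\rho(\tau/2)^{-1/2}\big]\le\delta/4~.
\label{eq:SmallZ}
\end{align}

Put $\eta=\delta/64$ and $y=\lceil\eta L\rceil$. We may assume $\eta L\ge1$,
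since smaller $L$ can be absorbed into $K$. Then $y\le\delta L/32$. Let
$\theta$ be the first time $t\ge0$ with $S_t=a$. The excursions after $\theta$
give independent copies $(\tau_i,Z_i)$ of $(\tau,Z)$. The time spent outside $C$
before time $L$ is at most $\theta+\sum_{i\le L}Z_i$. If it exceeds $\delta L$,
then one of the following three events occurs.

\emph{Case (i): $\theta\ge y$.} This has probability $G(y)\le K_0\rho(y)$.

\emph{Case (ii): $\tau_i>2y$ for some $i\le L$.} This has probability at most
\begin{align*}
L\,\frac{\Ex(\tau-y)^+}{y}\le\frac{K_0\rho(y)}{\eta\pi_a}~.
\end{align*}

\emph{Case (iii): $\sum_{i\le L}Z_i'>\delta L/2$, where
$Z_i'=Z_i\one\{\tau_i\le2y\}$.} Let $g=-\ln\rho$ and $\lambda=g(y)/(8y)$. When
$\tau\le2y$, (R3) with $s=\tau/2$ gives $\lambda\tau\le g(\tau/2)/2$. Using
$e^x\le1+xe^x$ and Eq.~(\ref{eq:SmallZ}), we find
\begin{align*}
\Ex\,e^{\lambda Z_1'}\le1+\lambda\,\Ex\big[Z\rho(\tau/2)^{-1/2}\big]
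\le e^{\lambda\delta/4}~.
\end{align*}
By Markov's inequality, the probability of this case is at most
\begin{align*}
e^{-\lambda\delta L/4}=\exp\Big(-g(y)\frac{\delta L}{32y}\Big)\le\rho(y)~.
\end{align*}

The lemma follows on adding the three bounds, since $\rho(y)\le\rho(\eta L)$.
\end{proof}

\begin{Lem}
\label{lem:Match}
For any machine and any $L\ge1$, $\Lambda(L)\le2b(L)$.
\end{Lem}

\begin{proof}
Draw a word $W$ with the law of $X_{-L:L}$. Given $W$, draw two independent
separated families $(X,S^1,\ldots,S^r)$ and $(\tX,\tS^1,\ldots,\tS^r)$,
conditioned on $X_{-L:L}=W$ and $\tX_{-L:L}=W$, respectively. Regard
$\Psi_\infty$ as a function of the output. Then
$\Ex[\Psi_\infty(\tX)|X]=\Psi_L(W)$, so Jensen's inequality gives
\begin{align}
\Lambda(L)\le\Ex\|\Psi_\infty(X)-\Psi_\infty(\tX)\|~.
\label{eq:TwoCopies}
\end{align}
By Claim 1 of Lemma \ref{lem:Family} and the conditional independence of the
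two families, for each state $i$,
\begin{align}
r\big(\Psi_\infty(X)(i)-\Psi_\infty(\tX)(i)\big)
=\Ex\Big[\sum_l\one\{S^l_0=i\}-\sum_m\one\{\tS^m_0=i\}\,\Big|\,X,\tX\Big]~.
\label{eq:Empirical}
\end{align}

Let $\mathcal G$ be generated by $X$, $\tX$, and the states of all $2r$ paths at
times $\pm L$. By Claim 2 of Lemma \ref{lem:Family}, given $\mathcal G$, the
restrictions of these paths to $[-L,L]$ are independent bridges over $W$.

\emph{The matching.} Almost surely each $\tS^m$ meets at most one of the paths
$S^l$ during $[-L,L]$. Indeed, suppose it meets $S^l$ at time $u$ and $S^{l'}$
at time $v\ge u$, with $l\ne l'$. Then $u<v$, since the family is disjoint. So
$\tS^m_{[u,v]}$ is a path over $X_{u:v}$ from $S^l_u$ to $S^{l'}_v$, contrary to
Claim 3 of Lemma \ref{lem:Family}. In the same way, each $S^l$ meets at most one
of the $\tS^m$ during $[-L,L]$.

Let $E_{lm}$ be the event that $S^l$ and $\tS^m$ meet both during $[-L,0]$ and
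during $[0,L]$. On this event we say that they are \emph{matched}. Each path has
at most one match, so both families have the same number $R$ of unmatched
members.

\emph{The exchange.} On $E_{lm}$, exchange the segments of $S^l$ and $\tS^m$
between their first and last meeting times in $[-L,L]$. This operation on pairs
of paths preserves the endpoints, the set of meeting times, and the product of
the two weights. It is an involution, and it interchanges the two states at time
$0$. Therefore
\begin{align*}
\Pr(E_{lm},\,S^l_0=i\,|\,\mathcal G)=\Pr(E_{lm},\,\tS^m_0=i\,|\,\mathcal G)~.
\end{align*}
Summing over $l$ and $m$ shows that the matched paths cancel in
Eq.~(\ref{eq:Empirical}). The unmatched paths contribute a difference of two
nonnegative measures, each of mass $\Ex[R|X,\tX]$. With
Eq.~(\ref{eq:TwoCopies}) this gives
\begin{align}
\Lambda(L)\le\frac{\Ex R}{r}
=\frac1r\sum_{m=1}^r\Pr(\tS^m\text{ is unmatched})~.
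\label{eq:Unmatched}
\end{align}

\emph{The unmatched paths.} If $\tS^m$ meets the first family in both halves of
the window, it meets the same member in both and is matched. So if $\tS^m$ is
unmatched, the $k$ paths $S^1,\ldots,S^r,\tS^m$ are disjoint on $[-L,0]$ or on
$[0,L]$. On either half, these paths and the corresponding half of $W$ form a
bundle of length $L$. Property (B1) is Claim 1 of Lemma \ref{lem:Family}, and
(B2) follows by splitting the bridges at time $0$. Each probability in
Eq.~(\ref{eq:Unmatched}) is thus at most $2b(L)$.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{the:Main}]
\emph{Proof of Claim 1}: Take $C$ and $K$ from Lemma \ref{lem:Occ} with
$\delta=1/(2k)$, and then $n$ from Lemma \ref{lem:Core}. If a bundle has fewer
than $L/2$ core times, one of its paths is outside $C$ at more than $L/(2k)$ of
the times $0,\ldots,L-1$. By (B1) and Lemma \ref{lem:Match},
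\begin{align*}
\Lambda(L)\le2b(L)\le16n\,2^{-L/(2n)}+2kK\,\rho\Big(\frac{L}{128k}\Big)~.
\end{align*}
By (R1), the right side is $O(\rho(cL))$ for some $c>0$.

\emph{Proof of Claim 2}: Let $m=\lfloor L/2\rfloor$. The laws of $S_m$ given
$X_{:m}$ and given $X_{-m:m}$ are obtained from the corresponding laws of $S_0$
by the same Markov kernel, namely $\Pr(S_m=\cdot\,|S_0,X_{0:m})$. Hence
\begin{align*}
\Delta(2m)&\stackrel{(a)}{\le}\Ex\big\|\Pr(S_0=\cdot\,|X_{:m})-\Psi_m\big\|
=\Ex\big\|\Ex[\Psi_\infty-\Psi_m\,|\,X_{:m}]\big\|
\stackrel{(b)}{\le}\Lambda(m)~.
\end{align*}
Step (a) uses stationarity and the fact that Markov kernels contract total
variation. Step (b) is Jensen's inequality. Also,
$\Phi_L-\Phi_{2m}=\Ex[\Phi_\infty-\Phi_{2m}|X_{-L:0}]$, so
$\Delta(L)\le2\Delta(2m)\le2\Lambda(m)$. Since $m\ge L/3$ for $L\ge2$, the claim
follows after adjusting $K$ and $c$.
\end{proof}

\section{Consequences}
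\label{sec:Cons}

We now translate Thm.~\ref{the:Main} into bounds on $\Q(L)$, $\U(L)$, and
$\hmu(L)$. We also obtain pointwise synchronization and a result for general
state spaces. The constants $K$ and $c$ may change from one statement to the
next.

\subsection{Convergence of $\Q(L)$ and $\U(L)$}

We first identify the limiting belief for an \eM. The convexity argument of
Ref.~\cite{Asym} uses entropy and a compact simplex. Here $H[\pi]$ may be
infinite, so we use the $\ell^2$ norm instead.

\begin{Prop}
\label{prop:Point}
For any \eM, $\Phi_\infty$ is almost surely the point mass at $S_0$.
\end{Prop}

\begin{proof}
For $t\ge0$ let $m_t=\Pr(S_0=\cdot\,|X_{:t})$. This is a bounded martingale in
$\ell^2(\St)$ with $m_0=\Phi_\infty$. By unifilarity,
$\Pr(S_t=\cdot\,|X_{:t})$ is the image of $m_t$ under the map sending each state
to its successor under $X_{0:t}$. Merging atoms cannot decrease the $\ell^2$
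norm, and the image has the same distribution as $m_0$. Thus
\begin{align*}
\Ex\|m_t-m_0\|_2^2=\Ex\|m_t\|_2^2-\Ex\|m_0\|_2^2\le0~,
\end{align*}
and $m_t=m_0$ almost surely. On the event $X_{0:t}=w$, Bayes' rule gives
\begin{align*}
m_t(i)=\frac{m_0(i)\Pr(w|i)}{\sum_jm_0(j)\Pr(w|j)}~.
\end{align*}
Given the past, every word with a positive denominator occurs with positive
probability. So, almost surely, $\Pr(w|i)=\sum_jm_0(j)\Pr(w|j)$ for every word
$w$ and every $i$ in the support of $m_0$. (When the right side vanishes this
is automatic.) Distinct states have distinct word distributions, so the support
is a single state. That state must be $S_0$.
\end{proof}

\begin{Prop}
\label{prop:U}
Let $M$ be an \eM\ that recurs at rate $\rho$. There are $K,c>0$ such that, for
all $L\ge1$:
\begin{enumerate}
\item $\Q(L)\le K\rho(cL)$.
\item If $\A$ is finite, $\U(L)\le K\int_{cL}^\infty\rho(s)\,ds$.
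\end{enumerate}
\end{Prop}

\begin{proof}
By Prop.~\ref{prop:Point},
\begin{align}
\Q(L)\le1-\Ex\,\Phi_L(S_0)=\Delta(L)~,
\label{eq:QDelta}
\end{align}
so Claim 1 follows from Thm.~\ref{the:Main}.

For Claim 2, let $B=\min\{t\ge0:S_{-t}=a\}$, so that $\Pr(B\ge t)=G(t)$. Give
each word $v$ the mass $\frac12(2|\A|)^{-|v|}$, and let $q(i)$ be the total mass
of the words that lead from $a$ to $i$. By unifilarity, $\sum_iq(i)\le1$. The
word $X_{-B:0}$ leads from $a$ to $S_0$, so $q(S_0)\ge\frac12(2|\A|)^{-B}$.

Let $\widehat S$ be a most likely state under $\Phi_L$, so that
$\Pr(S_0\ne\widehat S)=\Q(L)$. Apply Gibbs' inequality to $\Phi_L$ and the
subprobability $(1-2^{-L})\delta_{\widehat S}+2^{-L}q$. Since
$-\log_2(1-2^{-L})\le2^{1-L}$, this gives
\begin{align*}
\U(L)&\le2^{1-L}+\Ex\big[L+1+B\log_2(2|\A|);\,S_0\ne\widehat S\big]\\
&\le2^{1-L}+(L+1)\Q(L)+\log_2(2|\A|)\Big(L\Q(L)+\sum_{t>L}G(t)\Big)~,
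\end{align*}
where the second line uses $B\le L+(B-L)^+$. Finally,
$\sum_{t>L}G(t)\le K_0\int_L^\infty\rho$ and
$L\rho(cL)\le(2/c)\int_{cL/2}^\infty\rho$. Claim 1 and (R1) complete the proof.
\end{proof}

\subsection{Convergence of $\hmu(L)$}

\begin{Prop}
\label{prop:h}
Let $M$ be any machine with a finite alphabet that recurs at rate $\rho$. There
are $K,c>0$ such that
\begin{align*}
\hmu(L)-\hmu\le K\rho(cL)~,\quad\text{for all }L\ge1~.
\end{align*}
\end{Prop}

\begin{proof}
Since $\hmu(L)$ is nonincreasing, this follows from Thm.~\ref{the:Main}, (R1),
and Lemma \ref{lem:hDelta} below.
\end{proof}

Comparing predictions of one symbol would lose a logarithmic factor. We avoid
this by comparing predictions of a whole block.

\begin{Lem}
\label{lem:hDelta}
For any machine with a finite alphabet and any $L\ge1$,
\begin{align*}
\hmu(2L)-\hmu\le(1+\log_2|\A|)\,\Delta(L)+2^{1-L}~.
\end{align*}
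\end{Lem}

\begin{proof}
Let $p$ and $p'$ be the laws of $X_{0:L}$ given $X_{-L:0}$ and given $X_{:0}$.
They are the images of $\Phi_L$ and $\Phi_\infty$ under the same kernel. So
$d=\|p-p'\|$ satisfies $\Ex d\le\Delta(L)$. By the chain rule,
\begin{align*}
\Ex\big(H[p]-H[p']\big)=\sum_{t=1}^L\big(\hmu(L+t)-\hmu\big)
\ge L\big(\hmu(2L)-\hmu\big)~.
\end{align*}
A maximal coupling of $p$ and $p'$, together with Fano's inequality
\cite{Cover}, gives
\begin{align*}
H[p]-H[p']\le dL\log_2|\A|+H_2(d)~,
\end{align*}
where $H_2$ is the binary entropy function. Gibbs' inequality gives
$H_2(d)\le dL+\log_2(1+2^{-L})\le dL+2^{1-L}$. Take expectations and divide by
$L$.
\end{proof}

\subsection{Pointwise Synchronization}

Let $Q_L=1-\max_i\Pr(S_L=i|X_{0:L})$, and let $U_L$ be the entropy of
$\Pr(S_L=\cdot\,|X_{0:L})$. Their means are $\Q(L)$ and $\U(L)$.

\begin{Prop}
\label{prop:ae}
For any \eM:
\begin{enumerate}
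\item $Q_L\to0$ almost surely.
\item If the machine is geometrically recurrent, there are $K>0$ and
  $0<\alpha<1$ with $\Pr(Q_L>\alpha^L)\le K\alpha^L$ for all $L\ge1$. Almost
  surely, $Q_L\le\alpha^L$ for all large $L$. If $\A$ is finite, the same holds
  for $U_L$.
\end{enumerate}
\end{Prop}

\begin{proof}
The martingale $\psi_L=\Pr(S_0=\cdot\,|X_{0:L})$ converges almost surely in
total variation. Let $J_L$ be the set of states from which $X_{0:L}$ leads to
$S_L$. These sets increase with $L$, so $\psi_L(J_L)$ converges almost surely.
By unifilarity, $\psi_L(J_L)$ is the probability that the observer assigns to
the true state $S_L$. Its mean is $1-\Delta(L)$ by Eq.~(\ref{eq:QDelta}), so its
limit is $1$. Since $Q_L\le1-\psi_L(J_L)$, Claim 1 follows.

For Claim 2, Prop.~\ref{prop:U} bounds the relevant means by $K\alpha^{2L}$ for
some $\alpha<1$. Markov's inequality and the Borel--Cantelli lemma give the
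result.
\end{proof}

\begin{Rem}
For finite machines, Claim 2 gives the Nonexact Machine Synchronization Theorem
of Ref.~\cite{Asym}. Thus in that theorem a finite state set may be replaced by
geometric recurrence. By Thm.~\ref{the:Opt} below, no rate of recurrence slower
than exponential suffices for exponential decay of $\Q(L)$.
\end{Rem}

\subsection{General State Spaces}

Proposition \ref{prop:h} applies to every concatenation machine, and so to any
finite-alphabet process that regenerates. This lets us treat hidden chains with
uncountably many states.

\begin{Prop}
\label{prop:General}
Let $(Y_t)$ be a stationary, $\psi$-irreducible, aperiodic, geometrically
ergodic Markov chain on a standard Borel space. Let $f$ be a measurable map to
a finite alphabet. For the process $X_t=f(Y_t)$ there are $K>0$ and
$0<\alpha<1$ such that $\hmu(L)-\hmu\le K\alpha^L$ for all $L\ge1$.
\end{Prop}

\begin{proof}
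Let $P$ be the kernel and $\nu$ the stationary law. We use two standard facts
from Ref.~\cite[Chs.~5 and 15]{MT}, which hold after restricting to an absorbing
set of full measure.
\begin{enumerate}
\item There is a finite function $V\ge1$ with $PV\le V+b$ for a constant $b$,
  and with the following property. For each set $B$ with $\nu(B)>0$ there are
  $\kappa>1$ and $K$ such that $\Ex_y\kappa^{\tau_B}\le KV(y)$ for all $y$,
  where $\tau_B=\min\{t\ge1:Y_t\in B\}$.
\item There are $m\ge1$, $0<\delta<1$, and a set $C$ with $\nu(C)>0$ such that
  $P^m(y,\cdot)\ge\delta\,\nu(\cdot\cap C)$ for all $y\in C$. By shrinking $C$,
  we may assume that $V$ is bounded on $C$.
\end{enumerate}

We first refine the second fact so that a fixed word is emitted. For each word
$w$ of length $m$, take a jointly measurable $\nu$-density of the absolutely
continuous part of $\Pr_y(X_{0:m}=w,\,Y_m\in\cdot)$. Let $t_w(y,z)$ be this
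density truncated at $1$. Then $\sum_wt_w\ge\delta$ almost everywhere on
$C\times C$. So there are words $w,w'$ for which
\begin{align*}
\Gamma(y,y')=\int_Ct_w(y,z)\,t_{w'}(z,y')\,\nu(dz)
\end{align*}
is positive on a subset of $C\times C$ of positive measure.

Now $\Gamma(y,y')$ is the inner product of $t_w(y,\cdot)$ and $t_{w'}(\cdot,y')$
in the separable space $L^2(C,\nu)$. Push $\nu|_C$ forward under these two
measurable maps. The supports of the two image measures contain a pair of
vectors with positive inner product. The preimages of small balls around these
vectors are sets $B,B'\subseteq C$ of positive measure, with $\Gamma$ bounded
away from $0$ on $B\times B'$. Writing $\nu'=\nu(\cdot|B')$, we obtain some
$0<\varepsilon\le1/2$ with
\begin{align*}
{\Pr}_y(X_{0:2m}=ww',\,Y_{2m}\in\cdot)\ge\varepsilon\,\nu'(\cdot)~,
\quad\text{for all }y\in B~.
\end{align*}

Next we apply the usual splitting construction. Start from $\nu'$ and run the
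chain until it hits $B$. Then generate the next $2m$ symbols and the resulting
state in one trial. With probability $\varepsilon$ the trial succeeds: it emits
$ww'$ and draws the state from $\nu'$. Otherwise it uses the normalized
remainder of the joint law. Run until the next visit to $B$, and repeat. This
does not change the law of the output. The successes cut the output into
independent, identically distributed words.

After a failure started at $y\in B$, the law of the state is at most
$2P^{2m}(y,\cdot)$. Also, $P^{2m}V\le V+2mb$ is bounded on $B$, and $V$ is
bounded on $B'$. By the first fact, each wait for $B$ has an exponential moment
that is bounded uniformly, conditionally on the past. The number of trials per
word is geometric, so the word length has an exponential tail.

The concatenation machine for these words is therefore geometrically recurrent.
Its stationary output has the same almost sure word frequencies as the chain
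started from $\nu'$. Since $\nu'\ll\nu$, these are the word probabilities of the
stationary process $X$. So this machine generates $X$, and Prop.~\ref{prop:h}
applies.
\end{proof}

\section{Optimality of the Rates}
\label{sec:Opt}

We now show that the bounds on $\Delta$, $\Q$, $\U$, and $\hmu(L)-\hmu$ are all
attained by a single \eM. It is a variant of the Branching Copy machine, which
Travers and Crutchfield \cite{Inf} used to obtain infinite excess entropy.

\begin{The}
\label{the:Opt}
For every rate $\rho$ there are an \eM\ on three symbols that recurs at rate
$\rho$ and a constant $\kappa>0$ such that, for all $L\ge1$:
\begin{enumerate}
\item $\Delta(L)\ge\Q(L)\ge\kappa\rho(3L)$.
\item $\hmu(L)-\hmu\ge\kappa\rho(3L)$.
\item $\U(L)\ge\kappa\int_{5L}^\infty\rho(s)\,ds$.
\end{enumerate}
\end{The}

\begin{proof}
Define a probability distribution on $n\ge1$ by
\begin{align*}
p_n=\kappa_0\,\frac{\rho(2n+1)-\rho(2n+3)}{n}~,
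\end{align*}
where $\kappa_0$ is the normalizing constant, and put $p_0=0$. It has infinite
support, and
\begin{align}
\sum_{n\ge m}np_n=\kappa_0\,\rho(2m+1)~,\quad\text{for all }m\ge1~.
\label{eq:Tail}
\end{align}
The machine runs in independent cycles. With probability $p_n$ a cycle has
\emph{type} $n$. It then emits $u\#u$, where $u$ consists of $n$ fair bits.

Formally, there is a recording state $\mathsf R_u$ for each binary word $u$, and
a playback state $\mathsf P_u$ for each nonempty binary word $u$. Both
$\mathsf R_\emptyset$ and $\mathsf P_\emptyset$ denote the state $a$. With
probability $p_{|u|}/\sum_{n\ge|u|}p_n<1$, the state $\mathsf R_u$ emits $\#$
and moves to $\mathsf P_u$. Otherwise it emits a fair bit $x$ and moves to
$\mathsf R_{ux}$. The state $\mathsf P_{xv}$ emits $x$ and moves to
$\mathsf P_v$.

This machine is irreducible and unifilar, with mean return time
$\mu=\sum_n(2n+1)p_n<\infty$. Its states are also probabilistically distinct.
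From $\mathsf P_v$ the output is deterministic for exactly $|v|$ steps and
spells $v$, whereas the first symbol from a recording state is random. Suppose
that $\mathsf R_u$ and $\mathsf R_{u'}$ have the same word distribution. Choose
$z$ so that $z\#$ can be emitted from $\mathsf R_u$. Then the successors
$\mathsf P_{uz}$ and $\mathsf P_{u'z}$ have the same word distribution, which
forces $u=u'$. So we have an \eM. It recurs at rate $\rho$, because
Eqs.~(\ref{eq:G}) and (\ref{eq:Tail}) give
\begin{align*}
G(L)\le\frac3\mu\sum_{2n+1>L}np_n\le\frac{3\kappa_0}{\mu}\,\rho(L)~.
\end{align*}

Let $Z$ record the phase at time $0$. In a recording state, $Z$ is the number of
bits recorded so far. In a playback state, $Z=(n,j)$, where $n$ is the type of
the cycle and $j\in\{1,\ldots,n\}$ is the number of bits left to play. By
renewal theory, $\Pr(Z=(n,j))=p_n/\mu$.

A bit played at time $t$ was recorded at time $t-n-1$. So, given $Z=(n,j)$ with
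$n\ge L$, the next $\min\{j,n+1-L\}$ symbols are fair bits that are independent
of $X_{-L:0}$. These bits are determined by $S_0$.

\emph{Proof of Claim 1}: On the event just described, any guess of $S_0$ based
on $X_{-L:0}$ is wrong with probability at least $1/2$. By Eq.~(\ref{eq:Tail}),
the event has probability $\kappa_0\rho(2L+1)/\mu\ge\kappa_0\rho(3L)/\mu$. The
inequality $\Delta(L)\ge\Q(L)$ is Eq.~(\ref{eq:QDelta}).

\emph{Proof of Claim 2}: By Prop.~\ref{prop:Point}, $\hmu=H[X_0|S_0]$. Hence
\begin{align*}
\hmu(L)-\hmu\ge H[X_0|X_{-L:0},Z]-H[X_0|S_0]~.
\end{align*}
Recording phases contribute equally to the two terms, since there the law of
$X_0$ depends only on $Z$. Playback phases contribute nothing to the second
term, and those with $n\ge L$ contribute one bit to the first. The difference is
therefore at least $\kappa_0\rho(3L)/\mu$.

\emph{Proof of Claim 3}: For $n\ge2L$ we have $\min\{j,n+1-L\}\ge j/2$. Thus
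\begin{align*}
\U(L)\ge H[S_0|X_{-L:0},Z]\ge\frac1{4\mu}\sum_{n\ge2L}n^2p_n
\ge\frac1{4\mu}\sum_{m\ge2L}\sum_{n\ge m}np_n
\ge\frac{\kappa_0}{8\mu}\int_{4L+1}^\infty\rho(s)\,ds~,
\end{align*}
where the last step uses Eq.~(\ref{eq:Tail}).
\end{proof}

\paragraph*{Example: Power laws.}
Consider finite-alphabet \eMs\ with $G(L)=O(L^{-\gamma})$. The worst-case order
of each of $\Delta(L)$, $\Q(L)$, and $\hmu(L)-\hmu$ is exactly $L^{-\gamma}$.
For $\gamma>1$ the worst-case order of $\U(L)$ is exactly $L^{1-\gamma}$. For
$\gamma\le1$, $\U(L)$ can be infinite for every $L$, even though the observer
synchronizes almost surely.

\section{Conclusion}
\label{sec:Concl}

For any machine with countably many states, an observer synchronizes at least as
fast as the hidden chain recurs, and its predictions improve at the same rate.
Nothing need be assumed about how symbols are emitted. Moreover, giving up
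unifilarity costs nothing in the worst case, since \eMs\ already attain each
rate.

Two questions remain. First, the block length in Lemma \ref{lem:Core} comes from
a limiting argument, so the proof gives no effective values for $K$ and $c$.
Second, our upper and lower bounds agree only up to a rescaling of $L$. This is
immaterial for power laws, but for stretched exponentials it changes the
coefficient in the exponent. It would be interesting to find the best $c$ in
that case, and to see whether it depends on the separation number.

\begin{thebibliography}{99}

\bibitem{Exact}
N.~F. Travers and J.~P. Crutchfield.
Exact synchronization for finite-state sources.
\emph{J. Stat. Phys.} 145:1181--1201, 2011.

\bibitem{Asym}
N.~F. Travers and J.~P. Crutchfield.
Asymptotic synchronization for finite-state sources.
\emph{J. Stat. Phys.} 145:1202--1223, 2011. arXiv:1011.1581.

\bibitem{Berl}
M.~V. Berlinkov.
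On the synchronization rate for $\epsilon$-machines.
arXiv:1406.7363, 2014.

\bibitem{Wiec}
P.~Wieczy\'nski.
Stable reconstruction of finite-state $\epsilon$-machines from block
distributions. arXiv:2612.33578, 2026.

\bibitem{Birch}
J.~J. Birch.
Approximations for the entropy for functions of Markov chains.
\emph{Ann. Math. Statist.} 33:930--938, 1962.

\bibitem{Trav14}
N.~F. Travers.
Exponential bounds for convergence of entropy rate approximations in hidden
Markov models satisfying a path-mergeability condition.
\emph{Stochastic Process. Appl.} 124:4149--4170, 2014.

\bibitem{Lember}
J.~Lember and J.~Sova.
Exponential forgetting of smoothing distributions for pairwise Markov models.
\emph{Electron. J. Probab.} 26, 2021.

\bibitem{vH}
R.~van Handel.
The stability of conditional Markov processes and Markov chains in random
environments. \emph{Ann. Probab.} 37:1876--1925, 2009.

\bibitem{Cover}
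T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{Kaijser}
T.~Kaijser.
A limit theorem for partially observed Markov chains.
\emph{Ann. Probab.} 3:677--696, 1975.

\bibitem{PQS}
K.~Petersen, A.~Quas, and S.~Shin.
Measures of maximal relative entropy.
\emph{Ergodic Theory Dynam. Systems} 23:207--223, 2003.

\bibitem{AQ}
M.~Allahbakhshi and A.~Quas.
Class degree and relative maximal entropy.
\emph{Trans. Amer. Math. Soc.} 365:1347--1368, 2013.

\bibitem{Yoo}
J.~Yoo.
Multiplicity of measures under factor codes and class degree joinings.
arXiv:1501.01751, 2015.

\bibitem{BFPP}
T.~Benoist, M.~Fraas, Y.~Pautrat, and C.~Pellegrini.
Invariant measure for quantum trajectories.
\emph{Probab. Theory Related Fields} 174:307--334, 2019.

\bibitem{Nagaev}
S.~V. Nagaev.
Large deviations of sums of independent random variables.
\emph{Ann. Probab.} 7:745--789, 1979.

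\bibitem{MT}
S.~Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}.
Cambridge University Press, second edition, 2009.

\bibitem{Inf}
N.~F. Travers and J.~P. Crutchfield.
Infinite excess entropy processes with countable-state generators.
\emph{Entropy} 16:1396--1413, 2014.

\end{thebibliography}

\end{document}
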